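\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\len}{\textup{len}}
\newcommand{\wir}{\textup{wir}}
\newcommand{\rk}{\textup{rk}}
\newcommand{\Ad}{\textup{Ad}}
\newcommand{\ad}{\textup{ad}}

\title{Optimal thick embeddings of every graph in higher rank,\\ and wiring profiles that detect the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
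\maketitle

\begin{abstract}
We determine, up to a constant factor, the optimal volume of a thick embedding of each individual bounded degree graph into a higher rank symmetric space. It is the least total edge length of a separated placement of the vertices. The reason is that every such placement extends to a wiring with bounded congestion and bounded stretch.
We then compute Barrett--Hume wiring profiles between higher rank symmetric spaces $X$ and $Y$, a setting in which separation profiles give no information. The profile is always at most $N\ln\ln N$. It has exactly this order when the non-compact factor of $X$ has larger rank than that of $Y$, and also when $X$ is irreducible and $Y$ is a product of any number of rank one spaces. Thus wirings of graphs detect the rank itself. For spaces of non-compact type we obtain the profile whenever either space is a product of rank one spaces.
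\end{abstract}

\section{Introduction}

How much room is needed to build a given network inside a given space? A topological embedding of a finite graph $\Gamma=(V\Gamma,E\Gamma)$ into a Riemannian manifold $Y$ is \textbf{$\varepsilon$-thick} if disjoint closed cells (vertices or edges) have images at least $\varepsilon$ apart. Its \textbf{volume} is that of the $1$-neighbourhood of its image. We write $\vol_\varepsilon(\Gamma\to Y)$ for the infimal volume, and $|\Gamma|=|V\Gamma|$. Thick embeddings into Euclidean spaces were studied by Kolmogorov--Barzdin and Gromov--Guth \cite{KB,GG}.

All our symmetric spaces are Riemannian and simply connected, so they split into a compact, a Euclidean and a non-compact factor. We write $\rk(Y)$ for the rank of the \emph{non-compact factor}, and say that $Y$ has \textbf{higher rank} if $\rk(Y)\geq2$. Barrett and Hume proved the following.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BH}}]\label{thm:BH}
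Let $Y$ have higher rank. For small enough $\varepsilon$, bounded degree graphs on $N$ vertices have $\varepsilon$-thick embeddings into $Y$ of volume $O(N\ln N)$. For expanders this is optimal.
\end{theorem}

When $\rk(Y)=1$ they showed that expanders need volume at least $N^a$ for some $a>1$. Nenadov and Schillewaert \cite{NS} have since matched the remaining rank one lower bounds up to logarithms.

These results concern the worst graph of each size, and they give the same answer in all higher rank spaces. We address the two questions this leaves open. What is the optimal volume of a given graph? Can graphs tell higher rank spaces apart?

\subsection{Thick embeddings into symmetric spaces}

A \textbf{placement} of $\Gamma$ in $Y$ is a map $f:V\Gamma\to Y$ sending distinct vertices to points at least $1$ apart. Set
\[
\len(\Gamma\to Y)=|\Gamma|+\inf_f\sum_{xy\in E\Gamma}d_Y(f(x),f(y)),
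\]
the infimum being over all placements. This quantity ignores the requirement that edges avoid one another. In higher rank that requirement costs only a constant factor.

\begin{theorem}\label{thm:vol}
Let $Y$ be a higher rank symmetric space and let $d\in\N$. For every sufficiently small $\varepsilon>0$ there is a constant $C$ such that every finite graph $\Gamma$ of maximal degree at most $d$ satisfies
\[
C^{-1}\len(\Gamma\to Y)\leq\vol_\varepsilon(\Gamma\to Y)\leq C\,\len(\Gamma\to Y).
\]
\end{theorem}

Placing the vertices arbitrarily in a ball of radius $O(\ln N)$ recovers the upper bound in Theorem \ref{thm:BH}. The same placement shows that Theorem \ref{thm:vol} fails in rank one.

\subsection{Coarse wirings}

We use the language of \cite{BH}. A \textbf{coarse $k$-wiring} of a graph $\Gamma$ into a graph $Y$ sends vertices to vertices and edges to walks joining the images of their ends. Each vertex of $Y$ may be the image of at most $k$ vertices, and each edge of $Y$ may lie on at most $k$ of the walks. The volume of the wiring is the number of vertices it uses. Whenever we wire into or out of a symmetric space, we replace it by a connected bounded degree graph quasi-isometric to it.

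Theorem \ref{thm:vol} follows from a routing theorem in which the vertices are prescribed and every edge is controlled separately.

\begin{theorem}\label{thm:route}
Let $Y$ be a connected bounded degree graph quasi-isometric to a higher rank symmetric space, and let $d,m\in\N$. There is a $k$ with the following property. For every finite or infinite graph $\Gamma$ of maximal degree at most $d$, every at most $m$-to-one map $f:V\Gamma\to VY$ extends to a coarse $k$-wiring which sends each edge $xy$ to a walk of length at most $k(1+d_Y(f(x),f(y)))$.
\end{theorem}

The \textbf{wiring profile} $\wir^k_{X\to Y}(N)$ is the least $V$ such that every subgraph of $X$ with at most $N$ vertices has a coarse $k$-wiring into $Y$ of volume at most $V$. We write $f\lesssim g$ if $f(N)\leq Cg(CN)+C$ for some $C$, and $f\simeq g$ if also $g\lesssim f$. A map between bounded degree graphs is \textbf{regular} if it is Lipschitz and bounded-to-one. Coarse embeddings are regular, and a regular map $X\to Y$ makes the profile linear.

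The lower bounds in \cite{BH} come from comparing separation profiles. Every higher rank symmetric space has separation profile $N/\ln N$ \cite{HMT1}, so between two such spaces that method gives nothing. Other familiar obstructions to regular maps can also be invisible to wirings: the binary tree wires into $\Z^2$ with linear volume \cite{Kelly}. We first show that any difference between higher rank spaces must be very small.

\begin{theorem}\label{thm:upper}
Let $Y$ be a higher rank symmetric space. Let $X$ be a symmetric space, or any bounded degree graph of finite Assouad--Nagata dimension. Then $\wir^k_{X\to Y}(N)\lesssim N\ln\ln N$ for all sufficiently large $k$.
\end{theorem}

Our second main result is that this bound is attained. Say that a symmetric space is of \textbf{product type} if its non-compact factor is a product of rank one spaces.

\begin{theorem}\label{thm:lower}
Let $X$ and $Y$ be higher rank symmetric spaces. Suppose that
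\begin{enumerate}
\item[$(i)$] $\rk(X)>\rk(Y)$, or
\item[$(ii)$] $Y$ is of product type and $X$ is not.
\end{enumerate}
Then $\wir^k_{X\to Y}(N)\simeq N\ln\ln N$ for all sufficiently large $k$.
\end{theorem}

The dimensions of rank one factors, on the other hand, play no role.

\begin{theorem}\label{thm:linear}
Let $Y$ be a higher rank symmetric space, and let $X$ be a product of at most $\rk(Y)$ rank one symmetric spaces of non-compact type. Then $\wir^k_{X\to Y}(N)\simeq N$ for all sufficiently large $k$.
\end{theorem}

Together, these theorems give the profile whenever $X$ is of non-compact type, $Y$ has higher rank, and one of the two is of product type. In particular, $\rk(Y)$ is the largest $r$ for which $(\HH^2)^r$ wires into $Y$ with linear volume. We record two further consequences.

\begin{corollary}\label{cor:compare}
Let $X$ and $Y$ be higher rank symmetric spaces and let $d\in\N$. For small enough $\varepsilon$ there is a $C$ such that every graph $\Gamma$ with $N\geq3$ vertices and maximal degree at most $d$ satisfies
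\[
\vol_\varepsilon(\Gamma\to Y)\leq C\,\vol_\varepsilon(\Gamma\to X)\,\ln\ln N.
\]
In cases $(i)$ and $(ii)$ of Theorem \ref{thm:lower}, the factor $\ln\ln N$ is optimal for large $d$, and there is no regular map $X\to Y$.
\end{corollary}

Bensaid \cite{Bensaid} proved that the rank of symmetric spaces of non-compact type is monotone under coarse embeddings, and the case of regular maps is raised in \cite{HMT2}. Hume \cite{Hume} obtained some cases using thick embeddings of higher dimensional complexes. Our obstruction uses only graphs, and it applies to maps which are merely Lipschitz on average.

\subsection*{Sources of the methods}
We treat a point of a rank $r$ space as $r$ stacks of digits. In Theorem \ref{thm:route} each wire carries its name on one stack while it rearranges the others, in the spirit of Bennett's history tape \cite{Bennett}. The factor $\ln\ln N$ is analogous to the logarithmic overhead in the Hennie--Stearns simulation of many tapes by two \cite{HS}. The upper bounds use random hierarchical partitions, as in \cite{Bartal}; compare also the coupling of lamplighter and Baumslag--Solitar groups in \cite{DKLMT}. The lower bounds use coarse differentiation \cite{EFW}, in a form where non-monotonicity is summed over scales as in \cite{CKN}. Our test graphs come from horocyclic products of trees \cite{BNW,Hume} and from the group $\textup{Heis}\rtimes\R$ considered in \cite{HMT1,BH}.

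\section{Horospherical coordinates}\label{sec:coord}

Let $Y$ be a symmetric space with $r=\rk(Y)\geq1$. By the Iwasawa decomposition, $Y$ is quasi-isometric to a group $S=\R^e\times(U\rtimes\R^r)$ with a left-invariant metric, where $U$ is simply connected and nilpotent. The Lie algebra of $U$ is graded by the set $\Phi$ of positive restricted roots, $\uu=\bigoplus_{\beta\in\Phi}\uu_\beta$, and it is generated by the simple root spaces $\uu_{\alpha_1},\dots,\uu_{\alpha_r}$.

We choose coordinates so that $\alpha_i(u)=u_i$ and $u\in\R^r$ acts on $\uu_\beta$ by $3^{-\beta(u)}$. Each $\beta\in\Phi$ is then a linear form with non-negative integer coefficients, whose sum we call the \textbf{degree} of $\beta$. Points of $S$ are written $p=(z,n,u)$, and $u=u(p)$ is the \textbf{height} of $p$. Fix an inner product on $\uu$ for which the root spaces are orthogonal. We use the left-invariant metric in which a path has squared speed
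\begin{equation}\label{eq:metric}
|\dot z|^2+|\dot u|^2+\sum_{\beta\in\Phi}3^{2\beta(u)}\,|(n^{-1}\dot n)_\beta|^2.
\end{equation}
In Sections \ref{sec:coord}, \ref{sec:route} and \ref{sec:lower}, the letter $C$ denotes constants depending only on $S$, which may change from line to line.

If $v\in\R^r$ has non-negative entries, then by \eqref{eq:metric} the map
\[
p\mapsto p-v:=(z,n,u-v)
\]
is $1$-Lipschitz. For $n\in U$ put
\[
|n|_u=d\big((0,1,u),(0,n,u)\big),\qquad \|n\|_u=\max_{\beta\in\Phi}3^{\beta(u)}|(\log n)_\beta|.
\]
The function $|\cdot|_u$ is subadditive and invariant under inversion. It is non-decreasing in each $u_i$, and $|n|_{u'}\leq|n|_u+2|u-u'|$. We have the standard estimates
\begin{equation}\label{eq:size}
|n|_u\leq C\ln(2+\|n\|_u),\qquad \|n\|_u\leq e^{C(1+|n|_u)}.
\end{equation}
For the first, lower all heights until $\|n\|\leq 1$. For the second, note that by nilpotency a path of length $\ell$ at constant height $u$ from $1$ to $n$ gives $\|n\|_u\leq(2+\ell)^C$. A path of length $R$ starting at height $u$ projects to such a path of length at most $Re^{CR}$.

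A map from a set to $S$ is \textbf{$m$-sparse} if each ball of radius $1$ has at most $m$ preimages. A ball of radius $R\geq1$ then has at most $me^{CR}$ preimages.

Fix an orthonormal basis of each simple root space, and call the members of these bases \textbf{basic vectors}.

\begin{lemma}\label{lem:word}
If $g\in U$ and $|g|_0\leq R$, where $R\geq1$, then
\[
g=\exp(k_1Z_1)\cdots\exp(k_qZ_q)\,b,
\]
where $q\leq C$, the $Z_j$ are basic, the $k_j$ are integers with $|k_j|\leq e^{CR}$, and $|b|_0\leq C$.
\end{lemma}

\begin{proof}
Let $U^j$ be the lower central series. We prove the statement for $g\in U^j$ by descending induction on $j$. The vector space $U^j/U^{j+1}$ has a basis consisting of brackets $[Z_1,[Z_2,\dots,Z_j]]$ of basic vectors. The iterated group commutator of $\exp(kZ_1),\exp Z_2,\dots,\exp Z_j$ represents $k$ times this bracket. By \eqref{eq:size}, the coordinates of $g$ in this basis have size at most $e^{CR}$. Rounding them to integers gives $g=Pg'b$, where $P$ is a product of the required form, $|b|_0\leq C$ and $g'\in U^{j+1}$. By subadditivity $|g'|_0\leq CR$, so the inductive hypothesis applies to $g'$.
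\end{proof}

\section{Routing in higher rank}\label{sec:route}

This section contains the proof of Theorem \ref{thm:route}, so $r\geq2$.

\subsection{Registers}
For each $i$ fix a basic vector $E_i\in\uu_{\alpha_i}$. Then $\xi_i(n)=\langle\log n,E_i\rangle$ defines a homomorphism $U\to\R$. For a point $p=(z,n,u)$ with $u\in\Z^r$, its $i$th \textbf{register} is the integer
\[
R_i(p)=\lfloor3^{u_i}\xi_i(n)\rfloor.
\]
We say that this register \textbf{shows} a word $w\in\{1,2\}^l$, where $l\geq0$, if it is congruent modulo $3^{l+1}$ to the integer with ternary expansion $0w$. A register shows at most one word. By \eqref{eq:metric}, each $R_i$ takes at most $C$ values on a ball of radius $1$. Hence
\begin{equation}\label{eq:few}
\text{at most $C$ words are shown in any ball of radius $1$.}
\end{equation}

A \textbf{move of type $i$} either changes $u_i$ by $\pm1$, or replaces $n$ by $n\exp Z$ with $Z\in\uu_{\alpha_i}$ and $|Z|\leq3^{-u_i}$. It displaces the point by at most $1$ and does not affect $R_j$ for $j\neq i$. Left translation by an element of $\Z^r\leq\R^r$ preserves both registers and moves.

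Given $w\in\{1,2\}^l$ and $c\in\Z$, let $\textup{Write}(i,c)$ be the following sequence of moves of type $i$.
\begin{itemize}
\item Bring $u_i$ to $c$.
\item In one move, give $3^c\xi_i(n)$ the fractional part $0.0w$ in base $3$.
\item Raise $u_i$ to $c+l+1$.
\end{itemize}
In the last step, when $u_i=c+j+1$, register $i$ shows the first $j$ letters of $w$.

\subsection{The routes}

\begin{proof}[Proof of Theorem \ref{thm:route}]
After applying a quasi-isometry and changing $m$, we may regard $f$ as an $m$-sparse map $x\mapsto(z_x,n_x,u_x)$ into $S$ with integral heights. Orient the edges of $\Gamma$, and for an edge $xy$ put $D=1+\lceil d(f(x),f(y))\rceil$. It suffices to join $f(x)$ to $f(y)$ by a sequence of $O(D)$ steps of bounded length, in such a way that each ball of radius $1$ meets boundedly many of the sequences. Transferring these to the graph $Y$ and joining consecutive points by shortest paths then gives the wiring.

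The edge $xy$ will carry a name $w\in\{1,2\}^l$ with $l=KD$. The integer $K$ and the names are chosen at the end. To describe the route, translate so that the coordinatewise maximum of $u_x$ and $u_y$ is $0$. All their entries then lie in $[-D,0]$. Starting from $f(x)$, proceed as follows.

\begin{enumerate}
\item Perform $\textup{Write}(1,u_{x,1})$.
\item Bring $z$ to $z_y$ in steps of length at most $1$, and bring $u_i$ to $0$ for $i\geq3$. Perform $\textup{Write}(2,0)$ and then $\textup{Write}(1,0)$.
\item The current value of $n$ satisfies $|n^{-1}n_y|_0\leq CD$. Apply Lemma \ref{lem:word} to $n^{-1}n_y$. For each factor $\exp(k_jZ_j)$ in turn, with $Z_j\in\uu_{\alpha_i}$ say, lower $u_i$ to $-\lceil CD\rceil$, multiply $n$ by this factor in one move, and restore $u_i$.
\item Perform $\textup{Write}(2,u_{y,2})$, then bring $u_i$ to $u_{y,i}$ for all $i\neq2$.
\item Lower $u_2$ to $u_{y,2}$.
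\end{enumerate}

This takes $O(KD)$ steps. The last point is $(z_y,n_yb^{-1}\exp Z,u_y)$, where $|b|_{u_y}\leq|b|_0\leq C$ and $|\exp Z|_{u_y}\leq1$. So it lies within distance $C$ of $f(y)$.

Each multiplication in stage 3 changes $\xi_1$ and $\xi_2$ by integers, so registers $1$ and $2$ both show $w$ again once the height has been restored. Since we only ever disturb one register at a time, \emph{every point of stages 2--4 shows $w$ in register $1$ or register $2$}.

At every point $p=(z,n,u)$ of stages 2--4 we have
\[
|z-z_x|\leq D,\qquad |n_x^{-1}n|_0\leq CD,\qquad -CD\leq u_i\leq(K+1)D.
\]
Therefore there is a vector $v\in\{0,D,2D,\dots,(K+1)D\}^r$ with
\begin{equation}\label{eq:back}
d(p-v,f(x))\leq C_1D,
\end{equation}
where $C_1$ depends only on $S$, and not on $K$ or $w$. This statement is unaffected by undoing the translation.

Say that two edges \textbf{conflict} if they have the same value of $D$ and the images of their initial vertices are within $2C_1D+2$ of each other. An edge conflicts with at most $dm\,e^{CD}$ others. Choose $K$ so that this is less than $2^{KD}$ for all $D\geq1$. The graph $\Gamma$ is countable, so we can greedily give conflicting edges different names.

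Now fix a ball $B$ of radius $1$. We count the routes which meet it.

\emph{Stages 2--4.} By \eqref{eq:few} there are at most $C$ possible names, and the name determines $D$. For each name there are $(K+2)^r$ possibilities for $v$ in \eqref{eq:back}. The set $B-v$ has diameter at most $2$, so two edges with the same name and the same $v$ would conflict. Hence at most $C(K+2)^r$ routes meet $B$ in these stages.

\emph{Stages 1 and 5.} Let $p\in B$ belong to stage 1. Either $d(p,f(x))\leq1$, or register $1$ of $p$ shows a word of some length $j$ and $p-(j+1,0,\dots,0)$ is within $1$ of $f(x)$. By \eqref{eq:few} there are at most $C$ possibilities for $j$, and each confines $f(x)$ to a set of diameter at most $4$. So at most $Cdm$ routes meet $B$ in stage 1. The same argument, with register $2$ and $f(y)$, applies to stage 5.
\end{proof}

\section{Upper bounds on wiring profiles}\label{sec:upper}

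By Theorem \ref{thm:route}, to prove Theorems \ref{thm:upper} and \ref{thm:linear} we only have to position the vertices. Let $T$ be the tree of finite binary words. Bensaid and Nguyen \cite{BN} proved that $(\HH^2)^r$ embeds quasi-isometrically into every symmetric space of non-compact type and rank $r$. In particular,
\begin{equation}\label{eq:BN}
\text{there is a regular map $T^s\to Y$ whenever $s\leq\rk(Y)$.}
\end{equation}
In this section constants depend on $X$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use the following property of a graph $X$ of finite Assouad--Nagata dimension. There are $n$ and $c$ such that, for each $s\geq1$, the set $VX$ is covered by families $\mathcal U_0,\dots,\mathcal U_n$ of sets of diameter at most $cs$, where distinct members of one family are more than $2s$ apart. This property is invariant under quasi-isometry. It holds for homogeneous Hadamard manifolds \cite{LS}, and hence for all symmetric spaces.

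Let $\Gamma\leq X$ have $N\geq4$ vertices, and let $s\in\N$. Given $\rho\in\{0,\dots,s-1\}$, assign to a vertex $x$ the least $i$ with $d(x,\bigcup\mathcal U_i)\leq\rho$, together with the unique member of $\mathcal U_i$ within $\rho$ of $x$. This partitions $V\Gamma$ into sets of diameter at most $(c+2)s$, and so of cardinality at most $2^{Cs}$. The ends of an edge are separated only if, for some $i$, exactly one of them is within $\rho$ of $\bigcup\mathcal U_i$. This happens for at most $n+1$ values of $\rho$. We may therefore choose $\rho$ so that at most $CN/s$ edges are cut.

Let $J=\lceil\log_2\log_2N\rceil$. For $0\leq j\leq J$ let $\mathcal P_j$ be the common refinement of the partitions obtained for $s=2^j,\dots,2^J$. Let $\mathcal P_{-1}$ be the partition into singletons and let $\mathcal P_{J+1}=\{V\Gamma\}$. For $-1\leq j\leq J$, the partition $\mathcal P_j$ cuts at most $C2^{-j}N$ edges. Moreover, the parts of $\mathcal P_j$ inside a given part of $\mathcal P_{j+1}$ can be given distinct binary labels of length $\lceil C2^j\rceil$.

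Let $f(x)\in T$ be the concatenation of the labels of the parts containing $x$, from $j=J$ down to $j=-1$. The map $f$ is injective. If $j$ is the largest index for which $\mathcal P_j$ cuts the edge $xy$, then $d(f(x),f(y))\leq C2^j$. So the total edge length is at most $CN(J+2)$. Now apply \eqref{eq:BN} and Theorem \ref{thm:route}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Each rank one space embeds quasi-isometrically into some $\HH^{n+1}$ \cite{BS}. The latter is quasi-isometric to the graph $W$ with vertices $(a,v)$, where $a\in\Z$ and $v\in2^a\Z^n$, in which distinct vertices $(a,v)$ and $(a',v')$ are adjacent if $|a-a'|\leq1$ and $|v-v'|_\infty\leq2^{\max\{a,a'\}}$. So there is a regular map $X\to W^s$ with $s\leq\rk(Y)$.

Let $F\subset VW$ be finite. Choose an integer $b$ such that $2^b$ exceeds $2^a$ and $|v|_\infty$ for all $(a,v)\in F$, and pick $\sigma$ uniformly in $[2^b,2^{b+1})^n$. Send $(a,v)$ to the dyadic cube of side $2^a$ containing $v+\sigma$. This is an injection of $F$ into the tree of dyadic subcubes of $[0,2^{b+2})^n$, and that tree has an injective $n$-Lipschitz map to $T$.

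If $(a,v)$ and $(a',v')$ are adjacent and $a+j\leq b$, then $v+\sigma$ and $v'+\sigma$ lie in different dyadic cubes of side $2^{a+j}$ with probability at most $C2^{-j}$. So the expected distance between their images is at most $C$.

Given a finite $\Gamma\leq X$, do this in each coordinate of $W^s$. We obtain a random bounded-to-one map $V\Gamma\to T^s$ whose expected total edge length is at most $C|\Gamma|$. Conclude by \eqref{eq:BN} and Theorem \ref{thm:route}. The linear lower bound is trivial.
\end{proof}

\section{Lower bounds on wiring profiles}\label{sec:lower}

We return to the group $S$, with $r\geq1$. We will construct graphs with $e^{\Theta(h)}$ vertices on which every sparse map to $S$ has average edge length $\gtrsim\ln h$. The plan is to show that root heights must oscillate along lines at each of about $\ln h$ scales, and that oscillations at different scales use up different parts of the length.

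\subsection{Straight paths}

\begin{definition}
A real function $\phi$ on an interval is \textbf{$\lambda$-straight} if
\[
\min\{\phi(a),\phi(c)\}-\lambda<\phi(b)<\max\{\phi(a),\phi(c)\}+\lambda\qquad\text{whenever }a\leq b\leq c.
\]
A piecewise smooth path in $S$ is $\lambda$-straight if $\beta\circ u$ is $\lambda$-straight along it for every $\beta\in\Phi$.
\end{definition}

Suppose that $\phi$ is $\lambda$-straight on $[0,\ell]$ and $\phi(\ell)\geq\phi(0)$. Then
\begin{equation}\label{eq:mono}
\phi(\tau)\geq\phi(\sigma)-2\lambda\qquad\text{for }\sigma\leq\tau,
\end{equation}
because $\phi(\sigma)<\phi(\ell)+\lambda$ and $\phi(\tau)>\min\{\phi(\sigma),\phi(\ell)\}-\lambda$. If $\phi(\ell)\leq\phi(0)$, the same holds for $-\phi$.

\begin{lemma}\label{lem:var}
Let $\phi$ be continuous with total variation $V$, and let $\lambda>0$. Suppose that for each $j\geq0$ there are $n_j$ intervals with disjoint interiors on which $\phi$ is not $2^j\lambda$-straight. Then $\sum_j2^j\lambda\,n_j\leq2V$.
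\end{lemma}

\begin{proof}
Let $V(\rho)$ be the infimal total variation of a continuous $\psi$ with $|\psi-\phi|\leq\rho$. Take $\rho=2^j\lambda/4$ and any such $\psi$. Each of the $n_j$ intervals contains points $a<b<c$ for which, up to a change of sign, $\psi(b)\geq\max\{\psi(a),\psi(c)\}+2\rho$. On $[a,c]$ replace $\psi$ by $\min\{\psi,\max_{[a,c]}\psi-\rho\}$. This fixes the values at $a$ and $c$, changes $\psi$ by at most $\rho$, and lowers its variation by at least $2\rho$. Thus $V(2\rho)\leq V(\rho)-2\rho n_j$. Now sum over $j$.
\end{proof}

From now on $\delta\in(0,1)$ is a small constant depending only on $S$, to be fixed below, and $h$ is a large integer. A \textbf{scale} is a power of two in $[h^{1/3},h^{2/3}]$. There are at least $\frac14\log_2h$ scales. At scale $t$ we put $\lambda=\delta t$, and we take $h$ large enough that $h^2\leq e^\lambda$.

Consider a broken geodesic in $S$ with vertices $q_0,\dots,q_l$. Call an index $a$ \textbf{$t$-bad} if the subpath from $q_{a-t}$ to $q_{a+t}$, truncated at the ends if necessary, is not $\lambda$-straight or is longer than $h^2$.

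\begin{corollary}\label{cor:bad}
A broken geodesic of length $\ell$ has at most $C\ell/\delta$ pairs $(a,t)$ such that $t$ is a scale and $a$ is $t$-bad.
\end{corollary}

\begin{proof}
At scale $t$ the subpaths fall into $2t$ families, each with disjoint interiors. At most $2t\ell/h^2$ of the subpaths are too long, and these bounds sum to at most $4\ell$. To count those which are not straight, apply Lemma \ref{lem:var} to each function $\beta\circ u$, whose variation is at most $C\ell$.
\end{proof}

The next two lemmas show that straight paths leave little freedom in the $U$ coordinate.

\begin{lemma}\label{lem:factor}
Let $\lambda\geq1$. If $(z,n,u)$ and $(z',n',u')$ are joined by a $\lambda$-straight path of length at most $e^\lambda$, then $n^{-1}n'=gg'$ with $|g|_u\leq C\lambda$ and $|g'|_{u'}\leq C\lambda$.
\end{lemma}

\begin{proof}
We may assume that $n=1$. Let $(z(\tau),n(\tau),u(\tau))$ be the path, with unit speed. Put $I=\{\beta\in\Phi:\beta(u')\geq\beta(u)\}$ and $J=\Phi\setminus I$. The corresponding sums of root spaces are complementary graded subalgebras $\uu_I$ and $\uu_J$, so multiplication $\exp\uu_I\times\exp\uu_J\to U$ is a diffeomorphism. Write $n(\tau)=g(\tau)g'(\tau)$ accordingly, and put $Z=\log g'$. Differentiating gives
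\begin{equation}\label{eq:ode}
e^{\ad Z}(n^{-1}\dot n)=g^{-1}\dot g+\dot g'g'^{-1},
\end{equation}
where the two terms on the right lie in $\uu_I$ and $\uu_J$ respectively.

Call a $\uu$-valued function $\zeta(\tau)$ \emph{small up to degree $k$} if $|\zeta_\beta(\tau)|\leq e^{C\lambda}3^{-\beta(u(\tau))}$ for all $\tau$ and all $\beta$ of degree at most $k$. The bracket of two such functions is small up to degree $k+1$. By \eqref{eq:metric}, $n^{-1}\dot n$ is small in all degrees.

Suppose that $Z$ is small up to degree $k-1$. By \eqref{eq:ode}, $\dot g'g'^{-1}$ is small up to degree $k$, and hence so is
\[
\dot Z=\frac{\ad Z}{e^{\ad Z}-1}(\dot g'g'^{-1}).
\]
For $\beta\in J$ and $\sigma\leq\tau$, straightness gives $3^{-\beta(u(\sigma))}\leq3^{2\lambda}3^{-\beta(u(\tau))}$. Integrating from $Z(0)=0$ over a time at most $e^\lambda$, we find that $Z$ is small up to degree $k$. By induction $Z$ is small in all degrees, so at the end of the path $\|g'\|_{u'}\leq e^{C\lambda}$.

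By \eqref{eq:ode}, $g^{-1}\dot g$ is now small in all degrees too. For $\beta\in I$ we have $\beta(u(\tau))\geq\beta(u)-2\lambda$ by \eqref{eq:mono}. So the path $g(\tau)$, placed at the constant height $u$, has length at most $e^{C\lambda}$. At its end $\|g\|_u\leq e^{C\lambda}$. The lemma follows from \eqref{eq:size}.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\lambda\geq1$, and let $p=(z,n,u)$ and $p'=(z',n',u')$ satisfy $|u-u'|_\infty\leq1$. Suppose that for every $\beta\in\Phi$ there is a point $q_\beta$ with $\beta(u(q_\beta))\geq\beta(u)-2\lambda$ which is joined to each of $p$ and $p'$ by a $\lambda$-straight path of length at most $e^\lambda$. Then $|n^{-1}n'|_u\leq C\lambda$.
\end{lemma}

\begin{proof}
Translate so that $n=1$ and $u=0$. We show that $|(\log n')_\beta|\leq e^{C\lambda}$ by induction on the degree of $\beta$. Let $v=u(q_\beta)$. Applying Lemma \ref{lem:factor} to the two paths gives $n'=g_1gg_2$, where $|g_1|_0$, $|g_2|_0$ and $|g|_v$ are at most $C\lambda$. In particular
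\[
|(\log g)_\beta|\leq e^{C\lambda}3^{-\beta(v)}\leq e^{C\lambda}.
\]
Apply the Baker--Campbell--Hausdorff formula to $g=g_1^{-1}n'g_2^{-1}$. It expresses $(\log g)_\beta-(\log n')_\beta$ as a polynomial in $\log g_1$, $\log g_2$ and the components of $\log n'$ of smaller degree than $\beta$. All of these have size at most $e^{C\lambda}$.
\end{proof}

\subsection{Detecting the rank}

Let $H_h$ be the graph whose vertices are the $(r+1)$-tuples of binary words of total length $h$. An edge deletes the last letter of one word and appends a letter to another. This graph has $2^h\binom{h+r}{r}$ vertices and bounded degree, and the inclusion $\bigsqcup_hH_h\to T^{r+1}$ is regular.

\begin{proposition}\label{prop:rank}
There is a $c=c(S)>0$ such that, for each $m$ and all large $h$, every $m$-sparse map $f:VH_h\to S$ has average edge length at least $c\ln h$.
\end{proposition}

\begin{proof}
Let $L$ be the average edge length. Put
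\[
\Delta=\Big\{p\in\Z_{\geq0}^{r+1}:\sum p_j=h\Big\},\qquad\Lambda=\Big\{v\in\Z^{r+1}:\sum v_j=0\Big\}.
\]
Let $\omega_0,\dots,\omega_r$ be independent uniformly random infinite binary words. For $p\in\Delta$ let $\omega(p)\in VH_h$ consist of their prefixes of lengths $p_0,\dots,p_r$, and put $F(p)=f(\omega(p))$.

\medskip\noindent\textbf{Step 1: choosing directions.}
A \emph{label} is a tuple $b=(\beta_0,\dots,\beta_r)\in\Phi^{r+1}$. These are $r+1$ linear forms on $\R^r$, so they satisfy a non-trivial relation
\begin{equation}\label{eq:relation}
\sum_jc_j\beta_j=0.
\end{equation}
Evaluating at $(1,\dots,1)$ shows that both signs occur among the $c_j$. So there is a $v^b\in\Lambda\setminus\{0\}$ whose entries have the same signs as the $c_j$.

Let $Q\ni0$ be a box of side $M$ in $\Lambda\cong\Z^r$. It has $M^r$ points and meets $O(M^{r-1})$ lines parallel to each $v^b$. We fix $M$ so large that, whenever the points of $Q$ are given labels, there are two points with the same label $b$ whose difference is a positive multiple of $v^b$. Let $\mathcal V=(Q-Q)\setminus\{0\}$. These choices depend only on $S$.

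\medskip\noindent\textbf{Step 2: bad points cost length.}
For $v\in\mathcal V$, split $\Delta$ into maximal arithmetic progressions with difference $v$. Under $F$ each progression gives a broken geodesic. Call $p\in\Delta$ \emph{bad at scale $t$} if, for some $v\in\mathcal V$, either $p+tv\notin\Delta$ or $p$ is a $t$-bad index of its progression with difference $v$. Let $\theta_t$ be the expected proportion of points which are bad at scale $t$.

Call $p,p'\in\Delta$ adjacent if $|p-p'|_1=2$. Exactly $2^{h+1}$ edges of $H_h$ lie over each adjacent pair, and $\omega(p)\omega(p')$ is uniformly distributed among them. Two points $p,p+v\in\Delta$ with $v\in\mathcal V$ are joined by a chain of adjacent points of bounded length. Hence the expected total length of all our broken geodesics is at most $CL|\Delta|$. The condition $p+tv\notin\Delta$ affects a proportion $O(t/h)$ of the points. By Corollary \ref{cor:bad},
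\begin{equation}\label{eq:theta}
\sum_t\theta_t\leq CL/\delta+O(h^{-1/3}).
\end{equation}
It remains to prove that $\theta_t\geq1/(2|Q|)$ at every scale. Fix a scale $t$.

\medskip\noindent\textbf{Step 3: erasing letters lowers a root.}
Let $0\leq j\leq r$. Call $p$ \emph{$j$-exceptional} if it is not bad and, for every $\beta\in\Phi$, there is a $v(\beta)\in\mathcal V$ with
\[
v(\beta)_j<0\qquad\text{and}\qquad\beta\big(u(F(p+tv(\beta)))\big)\geq\beta\big(u(F(p))\big).
\]
We claim that this has probability at most $2^{-t/2}$.

We may assume that $p+t\mathcal V\subset\Delta$ and $p_j\geq t$. Condition on all letters except those of $\omega_j$ in positions $p_j-t+1,\dots,p_j$. The $2^t$ outcomes give distinct vertices $\omega(p)$. However, they all give the same point $F(p+tv)$ when $v_j<0$.

Sort the exceptional outcomes by the function $\beta\mapsto v(\beta)$ and by the integer parts of the coordinates $z$ and $u$ of $F(p)$. Since $F(p)$ is within $h^2$ of a fixed point $F(p+tv)$, there are at most $h^C$ classes. Lemma \ref{lem:close}, with $q_\beta=F(p+tv(\beta))$, shows that the points $F(p)$ in one class are within $C\lambda$ of each other. So there are at most $mh^Ce^{C\delta t}$ exceptional outcomes. If $\delta$ is small in terms of $S$ and $h$ is large, this is at most $2^{t/2}$, which proves the claim.

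\medskip\noindent\textbf{Step 4: there are not enough roots.}
Suppose that $p$ is neither bad nor $j$-exceptional for any $j$. Then $p$ has a label $(\beta_0,\dots,\beta_r)$ such that
\begin{equation}\label{eq:drop}
\beta_j\big(u(F(p+tv))\big)<\beta_j\big(u(F(p))\big)\qquad\text{whenever $v\in\mathcal V$ and $v_j<0$.}
\end{equation}
Suppose that this holds at every point of a translate of $tQ$ contained in $\Delta$. By Step 1, two of these points, $p$ and $p+tv$, have the same label $b$, where $v\in\mathcal V$ is a positive multiple of $v^b$. Put $w=u(F(p+tv))-u(F(p))$.

If $c_j<0$, then $\beta_j(w)<0$ by \eqref{eq:drop} at $p$. If $c_j>0$, then $\beta_j(w)>0$ by \eqref{eq:drop} at $p+tv$ in the direction $-v$. Thus $\sum_jc_j\beta_j(w)>0$, contradicting \eqref{eq:relation}.

So each of the $(1-o(1))|\Delta|$ translates of $tQ$ in $\Delta$ contains a bad or an exceptional point. Each point lies in at most $|Q|$ translates. Taking expectations gives
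\[
|Q|\big(\theta_t+(r+1)2^{-t/2}\big)\geq1-o(1).
\]
Hence $\theta_t\geq1/(2|Q|)$ for large $h$, and \eqref{eq:theta} completes the proof.
\end{proof}

\subsection{Detecting irreducibility}

Let $O=\textup{Heis}\rtimes\R$, where the Heisenberg group has the law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy')
\]
and $a\in\R$ acts by $(x,y,z)\mapsto(2^{-a}x,2^ay,z)$.

\begin{lemma}\label{lem:osc}
If a symmetric space is not of product type, then its group $S$ has a closed subgroup isomorphic to $O$.
\end{lemma}

\begin{proof}
Some sum of two distinct simple roots is a root, so there are non-proportional $\beta,\gamma\in\Phi$ with $[\uu_\beta,\uu_\gamma]\neq0$. Choose them with $\beta+\gamma$ of maximal degree, and take $E\in\uu_\beta$ and $E'\in\uu_\gamma$ with $[E,E']\neq0$. By maximality, $[E,E']$ commutes with $E$ and $E'$, so the three vectors span a Heisenberg algebra. Extend the corresponding subgroup by the line through a vector $v\in\R^r$ with $\beta(v)=-\gamma(v)=\log_32$.
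\end{proof}

Let $G_h$ be the graph whose vertices are the points $(x,y,z;a)\in O$ with
\[
a\in\{0,\dots,h\},\quad x\in2^{-a}\Z\cap[0,1),\quad y\in2^a\Z\cap[0,2^h),\quad z\in\Z\cap[-2^h,2^h).
\]
We call $a$ the \textbf{level}. Each level has $2\cdot4^h$ vertices. We join $(x,y,z;a)$ to
\begin{equation}\label{eq:edge}
(x+\eta2^{-a-1},\ y-\eta'2^a,\ z-\eta'2^ax;\ a+1),\qquad\eta\in\{0,1\},
\end{equation}
whenever this is a vertex, where $\eta'$ is the coefficient of $2^a$ in the binary expansion of $y$.

Each edge is given by right multiplication by one of four fixed elements of $O$. A unit ball in $O$ contains boundedly many vertices: it allows boundedly many $a$, then boundedly many $x$ and $y$, and then boundedly many $z$. So the inclusions $G_h\to O$ are Lipschitz and sparse, uniformly in $h$.

\begin{proposition}\label{prop:irred}
Suppose that $S=\R^e\times S_1\times\dots\times S_r$, where each $S_i$ is the group of a rank one space. There is a $c=c(S)>0$ such that, for each $m$ and all large $h$, every $m$-sparse map $f=(f_0,f_1,\dots,f_r):VG_h\to S$ has total edge length at least $c|G_h|\ln h$.
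\end{proposition}

\begin{proof}
Extend $f$ over the edges by geodesics. A \emph{$t$-segment} is a path of $t$ edges along which the level is monotone. Choose a random $h$-segment, which we call the \emph{line}, by starting at a uniformly random vertex of level $0$ with $z\geq0$ and choosing each $\eta$ in \eqref{eq:edge} uniformly. The coordinate $z$ decreases by less than $2^h$ in total, so the line stays in $G_h$. There are $8^h$ equally likely lines, and a given $t$-segment lies on at most $2^{h-t}$ of them. Thus
\begin{equation}\label{eq:prob}
\text{the line contains a given $t$-segment with probability at most $2^{-t}4^{-h}$.}
\end{equation}

Fix a scale $t$ and a level $a\in[t,h-t]$. We will show that $a$ is a $t$-bad index for the image of the line with probability $1-O(1/h)$. By Corollary \ref{cor:bad}, this image then has expected length at least $c'h\ln h$ for some $c'=c'(S)>0$. By \eqref{eq:prob} with $t=1$, the total edge length is at least $2c'4^hh\ln h$, as required.

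\medskip\noindent\textbf{Step 1: segments are incidences.}
Consider the $t$-segments with one end, the \emph{near} end, at level $a$, and with the other, the \emph{far} end, at level $a+t$. They are the edges of a bipartite graph $\mathcal B^+$. Write the two ends as
\[
(x,\,y+2^as,\,z;\,a)\qquad\text{and}\qquad(x+2^{-a}\xi,\,y,\,z';\,a+t),
\]
where $s\in\Z\cap[0,2^t)$ and $\xi\in2^{-t}\Z\cap[0,1)$. Here $x$ and $y$ are constant on components of $\mathcal B^+$. Let $s=\sum_{k<t}s_k2^k$ in binary, and let $\xi^{(k)}$ be $\xi$ truncated to $k$ binary places. By \eqref{eq:edge},
\[
z'=z-2^axs-\sum_{k<t}s_k2^k\xi^{(k)},
\]
and the last sum is within $t$ of $s\xi$. In the coordinates $\zeta=z-2^axs$ and $\zeta'=z'$, this gives $|\zeta'-\zeta+s\xi|\leq t$.

Define $\mathcal B^-$ in the same way, with far ends at level $a-t$. Now write the ends as
\[
(x+2^{-a}s,\,y,\,z;\,a)\qquad\text{and}\qquad(x,\,y+2^a\xi,\,z';\,a-t).
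\]
The same computation, with $\zeta=z$ and $\zeta'=z'-2^ax\xi$, gives $|\zeta'-\zeta-s\xi|\leq t$.

So each of $\mathcal B^\pm$ is a disjoint union of \emph{planes}, indexed by $(x,y)$. In a plane, near ends have integer coordinates $(s,\zeta)$, far ends have coordinates $(\xi,\zeta')$, and adjacency implies
\begin{equation}\label{eq:incidence}
|\zeta'-\zeta\pm s\xi|\leq t.
\end{equation}
The neighbours of a near end have distinct values of $\xi$, and those of a far end have distinct values of $s$. By \eqref{eq:incidence}, two near ends with $s\neq s'$ have at most $1+4t2^t/|s-s'|$ common neighbours.

\medskip\noindent\textbf{Step 2: pruning.}
Let $1\leq i\leq r$. Call an edge of $\mathcal B^\pm$ \emph{$i$-safe} if the image of the segment is $\lambda$-straight and of length at most $h^2$, and $u_i\circ f$ at the far end is at least its value at the near end minus $\lambda$. If $a$ is not $t$-bad for the line, then straightness shows that, for each $i$, one of the two $t$-segments of the line starting at level $a$ is $i$-safe.

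For $k\in\Z$, let $\mathcal B^\pm_{i,k}$ be the subgraph formed by the $i$-safe edges whose near end has $\lfloor u_i\circ f\rfloor=k$. If two near ends $P$ and $P'$ have a common neighbour in $\mathcal B^\pm_{i,k}$, then Lemma \ref{lem:close}, applied in $S_i$, and the bound on lengths give
\begin{equation}\label{eq:near}
d(f_i(P),f_i(P'))\leq C\lambda,\qquad|f_0(P)-f_0(P')|\leq2h^2.
\end{equation}

Put $\theta=h^{-3}$. From each $\mathcal B^\pm_{i,k}$, repeatedly delete vertices of degree less than $\theta2^t$. For fixed $i$ and sign, each vertex occurs for at most $2h^2+2$ values of $k$. So $O(h^2\theta2^t4^h)$ edges are deleted in total. By \eqref{eq:prob}, the line contains a deleted segment with probability $O(1/h)$.

Call a vertex of level $a$ \emph{persistent} if, for every $i$, it survives in some $\mathcal B^\pm_{i,k}$. It now suffices to show that the line passes through a persistent vertex with probability $O(1/h)$.

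\medskip\noindent\textbf{Step 3: few vertices persist.}
Partition level $a$ into \emph{columns} of $2^t$ vertices which have the same first two coordinates and consecutive values of $z$. For either sign, a column lies in one plane, where it has constant $s$ and consecutive values of $\zeta$. Fix a column, a sign and an index $i$.

Let $P$ be a vertex of the column which survives in some $\mathcal B^\pm_{i,k}$. Let $A(P)$ be the set of near ends which share a neighbour with $P$ in the pruned graph. We estimate $|A(P)|$ by the two-dimensional Kakeya count of C\'ordoba \cite{Cordoba}. The vertex $P$ has at least $\theta2^t$ neighbours. Each of them has at least $\theta2^t/3$ neighbours $P'$ whose $s$-coordinate differs from that of $P$ by at least $\theta2^t/4$. By Step 1, each such $P'$ arises at most $17t/\theta$ times. Hence
\[
|A(P)|\geq\frac{\theta^34^t}{51t}\geq h^{-10}4^t.
\]
On the other hand, by \eqref{eq:incidence} every member of $A(P)$ has $\zeta$-coordinate within $4\cdot2^t$ of that of $P$. So, as $P$ varies in the column, all the sets $A(P)$ lie in one set of at most $9\cdot4^t$ vertices.

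A maximal disjoint family of the sets $A(P)$ therefore has at most $9h^{10}$ members, and every $A(P)$ meets one of them. By \eqref{eq:near}, the surviving vertices of the column fall into at most $9h^{10}$ classes, on each of which $f_i$ has diameter at most $C\lambda$ and $f_0$ has diameter at most $8h^2$.

Combining both signs and all $i$, we see that the images of the persistent vertices of a column are covered by $h^C$ balls of radius $C\lambda$ in $S$. For small $\delta$ and large $h$ there are thus at most $mh^Ce^{C\delta t}\leq2^{t/2}$ such vertices. There are $2\cdot4^h2^{-t}$ columns. By \eqref{eq:prob} with $t=0$, the line meets a persistent vertex with probability at most $2\cdot2^{-t/2}$.
\end{proof}

\section{Completing Theorems \ref{thm:vol} and \ref{thm:lower}}

We use the following results from \cite{BH}. Here $Y$ is a higher rank symmetric space, and all graphs have bounded degree.
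\begin{enumerate}
\item[(a)] For each $\varepsilon>0$ there are $k$ and $C$ such that an $\varepsilon$-thick embedding into $Y$ of volume $V$ yields a coarse $k$-wiring of volume at most $CV$ \cite[Proposition 1.10]{BH}.
\item[(b)] For each $k$ there are $\varepsilon>0$ and $C$ such that a coarse $k$-wiring into $Y$ of volume $V$ yields an $\varepsilon$-thick embedding of volume at most $CV$ \cite[Theorem 1.11]{BH}.
\item[(c)] A coarse $k$-wiring followed by a coarse $l$-wiring of its image is a coarse $kl$-wiring, and a regular map yields coarse wirings of linear volume \cite[Propositions 1.13 and 1.15]{BH}.
\end{enumerate}
We also use an elementary observation. The image of a coarse $k$-wiring of volume $V$ has $O(V)$ edges, each on at most $k$ walks. So its vertex map $f$ satisfies
\begin{equation}\label{eq:easy}
|\Gamma|+\sum_{xy\in E\Gamma}d(f(x),f(y))=O(kV).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
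A placement gives a bounded-to-one map to the graph modelling $Y$. Theorem \ref{thm:route} and (b) give the upper bound.

Conversely, let $Z$ be a maximal $1$-separated subset of $Y$. By (a) and \eqref{eq:easy}, a thick embedding of volume $V$ has $|\Gamma|=O(V)$ and gives an at most $m$-to-one map $V\Gamma\to Z$ of total edge length $O(V)$, with $m$ bounded. Since $Y$ has positive Cheeger constant, there is an $R$ such that the $R$-neighbourhood of each finite $A\subset Z$ contains at least $m|A|$ points of $Z$. By Hall's marriage theorem, we can make the map injective by moving each vertex by at most $R$. Hence $\len(\Gamma\to Y)=O(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The upper bound is Theorem \ref{thm:upper}. For the lower bound, let $\Gamma_h=H_h$, with $r=\rk(Y)$, in case $(i)$, and let $\Gamma_h=G_h$ in case $(ii)$.

There are uniformly regular maps $\Gamma_h\to X$. In case $(i)$ this follows from \eqref{eq:BN}. In case $(ii)$ it follows from Lemma \ref{lem:osc}, since the inclusion of a closed connected subgroup is a coarse embedding. By (c), $\Gamma_h$ has a coarse $k'$-wiring into $Y$ of volume at most $\wir^k_{X\to Y}(C|\Gamma_h|)$, with $k'$ and $C$ independent of $h$.

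The vertex map of this wiring gives an $m$-sparse map to the group $S$ of $Y$, with $m$ independent of $h$. By \eqref{eq:easy} and Proposition \ref{prop:rank} or \ref{prop:irred}, its volume is at least $c|\Gamma_h|\ln h$ for some $c>0$ and all large $h$. Finally, $\ln|\Gamma_h|$ is comparable to $h$ and $|\Gamma_{h+1}|/|\Gamma_h|$ is bounded, so $\wir^k_{X\to Y}(N)\gtrsim N\ln\ln N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
By Theorem \ref{thm:BH}, $V=\vol_\varepsilon(\Gamma\to X)$ is $O(N\ln N)$. Applying (a), Theorem \ref{thm:upper}, (c) and \eqref{eq:easy} gives a bounded-to-one map into $Y$ of total edge length $O(V\ln\ln N)$. As in the proof of Theorem \ref{thm:vol}, this bounds $\len(\Gamma\to Y)$, and hence $\vol_\varepsilon(\Gamma\to Y)$.

In cases $(i)$ and $(ii)$ the graphs $\Gamma_h$ have linear volume in $X$, so they show that the factor is optimal. By (c), a regular map $X\to Y$ would make the wiring profile linear, contradicting Theorem \ref{thm:lower}.
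\end{proof}

\section{Questions}

For higher rank spaces of non-compact type, we have not determined the profile when neither space is of product type and $\rk(X)\leq\rk(Y)$. In that case it lies between $N$ and $N\ln\ln N$.

\begin{question}
Is the wiring profile between two higher rank symmetric spaces of non-compact type always equivalent to either $N$ or $N\ln\ln N$? Can linearity be characterised in terms of the Lie algebras $\uu$?
\end{question}

A first case to decide is the profile from the symmetric space of $\textup{Sp}_4(\R)$ to that of $\textup{SL}_3(\R)$.

Euclidean factors have no effect in Theorem \ref{thm:lower}, but the proof of Theorem \ref{thm:linear} does not allow one in the domain.

\begin{question}
What is the wiring profile of $\HH^2\times\HH^2\times\R$ into $\HH^2\times\HH^2$?
\end{question}

\begin{question}
Which Cayley graphs satisfy the conclusion of Theorem \ref{thm:route}?
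\end{question}

\end{document}
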